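# Estimation of conditional densities by smooth mixtures of regressions in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much of the approximation power of smooth mixtures of normal regressions (mixtures of experts) is available to estimators that run in polynomial time. The dimensions are fixed, and the number of components $m$ may grow with the sample size $n$. Exhaustive search has Kullback–Leibler risk at most twice the approximation error plus $m/n$, up to logarithmic factors. A polynomial-time estimator is shown to satisfy the same bound with $m^\kappa/n$ in place of $m/n$, for every data generating distribution. With $d_x$ covariates, $\kappa=\lfloor d_x/2\rfloor+1$ for logit or probit mixing probabilities with linear indices and constant means and variances. When indices, means and log variances are polynomials of a fixed degree two or higher, $\kappa=d_x+1$. Under the hypergraphic planted clique conjecture, neither exponent can be lowered. Under the same conjecture, an approximation rate $m^{-a}$ with $a\ge\kappa$ yields the optimal polynomial-time rate $n^{-a/(a+\kappa)}$, although $n^{-a/(a+1)}$ is attainable statistically.

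## 1. Introduction

This paper studies the estimation error of smooth mixtures of normal regressions when the estimator has to be computed in polynomial time. These models belong to the mixtures of experts of Jacobs et al. (1991). They are used for conditional density estimation by Geweke and Keane (2007) and Villani, Kohn and Giordani (2009), among many others. Norets (2010) shows that they approximate large nonparametric classes of densities, and he bounds the error in terms of the number of components. He points to a tradeoff: polynomial terms in the mixing probabilities can save components but make the model harder to estimate. He leaves the estimation error for future work.

Let $(y_i,x_i)$, $i=1,\dots,n$, be independent draws from a distribution $F$ on $R^d\times X$, where $X=[0,1]^{d_x}$. Let $f(y|x)$ be the conditional density. For a conditional density $p$, define
$$
d_{\rm KL}(F,p)=\int\log\frac{f(y|x)}{p(y|x)}\,F(dy,dx),\qquad
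d_H^2(F,p)=\iint\big(\sqrt{f}-\sqrt{p}\big)^2\,dy\,F(dx),
$$
so that $d_H^2\le d_{\rm KL}$. A smooth mixture with $m$ components has the form
$$
p(y|x)=\sum_{j=1}^m\alpha_j(x)\,\phi\big(y,\mu_j(x),\sigma_j(x)\big),\tag{1.1}
$$
where $\phi(\cdot,\mu,\sigma)$ is the $N(\mu,\sigma^2I)$ density. The mixing probability $\alpha_j(x)$ is the probability that $v_j(x)+\omega_j$ is the largest of $v_k(x)+\omega_k$, $k\le m$. The $v_j$ are called indices. The shocks $\omega_j$ are independent and either standard extreme value (logit) or standard normal (probit).

The usual way to turn an approximation bound into an estimation bound is an inequality of the form
$$
E\,d_{\rm KL}(F,\hat p)\le \min_m\Big\{2\inf_{p\in\mathcal F_m}d_{\rm KL}(F,p)+\frac{m^{\kappa}(\log n)^{C}}{n}\Big\},\tag{1.2}
$$
where $\mathcal F_m$ is a class of mixtures with $m$ components. Penalized maximum likelihood satisfies inequalities of this type with $\kappa=1$ [Montuelle and Le Pennec (2014)], but it requires the global maximum of a nonconcave likelihood. Norets and Pati (2017) obtain adaptive posterior rates for related mixtures, also without a bound on the cost of computation. The algorithmic guarantees that I know of assume correct specification and special structure, such as normal covariates [Makkuva et al. (2019)] or separated clusters [Candocia, Varma and Davenport (2026)].

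I find the smallest $\kappa$ for which (1.2) can hold for a polynomial-time estimator.

| Specification | Indices | Means and log variances | $\kappa$ |
|---|---|---|---|
| linear | linear | constant | $\lfloor d_x/2\rfloor+1$ |
| polynomial | degree $D\ge2$ | degree $D$ | $d_x+1$ |

These specifications cover the linear and polynomial logit models of Norets (2010), their probit versions, and heteroscedastic components. The upper bound is unconditional and places no restriction on $F$. The lower bound assumes the hypergraphic planted clique conjecture. It applies to all polynomial-time estimators, whether or not they return a mixture.

Section 2 defines the models and gives the statistical benchmark. Section 3 shows that every mixture is close to a piecewise polynomial with about $m^\kappa$ simple pieces. Section 4 turns this into an estimator, and Section 5 proves that its exponent is optimal. Section 6 compares the results with earlier work, and Section 7 concludes.

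## 2. Infeasible estimator

Fix $d,d_x,D\ge1$ and $A>0$. The letter $C$ denotes constants that depend only on these four numbers. All statements hold for $n$ above a threshold that depends only on them.

**Assumption 2.1.** The class $\mathcal F_m$, $m\le n$, consists of the logit or probit mixtures (1.1) that have at most $m$ components and satisfy the following conditions.

1. The functions $v_j$, $\log\sigma_j$ and the coordinates of $\mu_j$ are polynomials of degree at most $D$.
2. The coefficients of $v_j$ and $\mu_j$ are at most $n^A$ in absolute value, and those of $\log\sigma_j$ are at most $A\log n$.
3. Either the $v_j$ are affine and $\mu_j,\sigma_j$ are constant (the *linear specification*), or $D\ge2$ and nothing more is imposed (the *polynomial specification*).

From now on, $\kappa=\lfloor d_x/2\rfloor+1$ in the linear specification and $\kappa=d_x+1$ in the polynomial one.

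Part 2 allows nearly discontinuous mixing probabilities and very narrow components, as the approximating mixtures of Norets (2010) require. Components may overlap or coincide. For both logit and probit, a component whose index is at least $s\ge4$ below another index is selected with probability at most $e^{-s}$.

It is convenient to work on a grid. Let $H=n^{O(1)}$ be a power of two such that $H\ge n$ and, for every member of $\mathcal F_n$ and all $x\in X$,
$$
|v_j(x)|\le H,\qquad |\mu_j(x)|\le H,\qquad H^{-1}\le\sigma_j(x)\le H .
$$
Put
$$
Y_0=[-H^2,H^2)^d,\qquad \varepsilon=\frac1{n(2H^2)^d},\qquad \tau(y)=H^de^{-|y|^2/(8H^2)}.
$$
Every $p\in\mathcal F_n$ is at most $H^d$ everywhere and at most $\tau$ outside $Y_0$. The integral of $\tau$ outside $Y_0$ is at most $1/n$.

Each $p\in\mathcal F_n$ is Lipschitz in $(y,x)$ and in its coefficients, with constant $n^C$. Hence there is a dyadic mesh of size $n^{-O(1)}$ such that $|p(y|x)-p(\bar y|\bar x)|\le\varepsilon$, where bars denote rounding down to the mesh. Let $\psi(x)$ be the vector of nonconstant monomials of degree at most $D$, and define
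$$
\mathcal Z=\{(\psi(\bar x),\bar y):x\in X,\ y\in Y_0\}\subset R^N,\qquad N=\dim\psi+d .
$$
This set has at most $n^C$ points. I also regard each $p$ as a function on $\mathcal Z$.

For $g:\mathcal Z\to[\varepsilon,2H^d]$, let $\bar g(y,x)$ equal $g(\psi(\bar x),\bar y)$ for $y\in Y_0$ and $\tau(y)$ otherwise. Set
$$
Z_g(x)=\int\bar g(y,x)\,dy,\qquad p_g(y|x)=\bar g(y,x)/Z_g(x).
$$
Any two such densities satisfy $|\log(p_g/p_{g'})|\le B=2\log(2H^d/\varepsilon)\le C\log n$. If $p\in\mathcal F_n$ and $p+\varepsilon\le g\le p+3\varepsilon$ on $\mathcal Z$, then
$$
p\le\bar g,\qquad 1\le Z_g\le1+5/n,\qquad d_{\rm KL}(F,p_g)\le d_{\rm KL}(F,p)+5/n.\tag{2.1}
$$

**Proposition 2.1.** *There is an estimator $\tilde p$ such that, for every $F$,*
$$
E\,d_{\rm KL}(F,\tilde p)\le\min_{m\le n}\Big\{2\inf_{p\in\mathcal F_m}d_{\rm KL}(F,p)+\frac{Cm(\log n)^4}{n}\Big\}.
$$

This is a standard type of result and serves as the benchmark. The estimator searches a set whose size is exponential in $m$. All proofs are in the Appendix.

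## 3. Piecewise polynomial approximation

Call a subset of $\mathcal Z$ a *cell* if it is cut out by a Boolean combination of at most $c_0=2N(1+40N)^N$ halfspaces of $R^N$. Since $c_0$ is constant, there are at most $n^C$ cells. Let $\nu=\lceil\log_2(20nH^d/\varepsilon)\rceil\le C\log n$.

**Proposition 3.1.** *For every $p\in\mathcal F_m$, the set $\mathcal Z$ can be partitioned into at most $m^\kappa(\log n)^C$ cells so that, on each cell, $p$ is within $\varepsilon$ of a polynomial of degree at most $\nu$.*

The proof attaches to each point a norm that measures how quickly the locally relevant components change. On a small ball of this norm, $p$ is close to a bounded holomorphic function and hence to a polynomial. The norms vary slowly from point to point, so the balls can be replaced by disjoint cells of bounded complexity.

To count the balls, each point is charged to the component that sets the finest scale there. For one component, only its position relative to the other $m-1$ matters. With polynomial indices, these relative positions form about $m^{d_x}$ patterns. With linear indices, the region in which the component matters lies in a polytope with about $m$ facets. The upper bound theorem for polytopes then gives about $m^{\lfloor d_x/2\rfloor}$ patterns. Summing over components gives $m^\kappa$.

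**Example 3.1.** Let $d=1$. Choose $K$ short disjoint intervals on each covariate axis and $K$ points on the response axis. Give index zero to a standard normal component, and add $K$ narrow components of small weight at the chosen points. For each gap $(a,b)$ left by the intervals on axis $t$, add a standard normal component with index $R(x_t-a)(b-x_t)$, where $R$ is large.

The last components hide the narrow ones unless every coordinate of $x$ lies in a chosen interval. The mixture has at most $(d_x+1)(K+1)$ components, yet it differs from the standard normal density by $K^{d_x+1}$ separate bumps. Section 5 shows that such bumps cannot be found efficiently.

## 4. Feasible estimator

An estimator is *feasible* if it runs in randomized time polynomial in $n$, and its output allows the probability of a given cube, conditional on a given $x$, to be computed within $1/n$ in polynomial time. Real numbers are accessed through their binary digits.

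Write $\ell(p)=-\sum_i\log p(y_i|x_i)$ and define
$$
\Lambda(g)=\sum_{i=1}^n\big\{Z_g(x_i)-1-\log\bar g(y_i,x_i)\big\}.
$$
Since $\log Z\le Z-1$, we have $\ell(p_g)\le\Lambda(g)$. The advantage of $\Lambda$ is that it is additive over $\mathcal Z$. Up to a term that does not depend on $g$, it equals $\Lambda_{\mathcal Z}(g)$, where
$$
\Lambda_\Delta(g)=\sum_{z\in\Delta}\{b_zg(z)-a_z\log g(z)\}.
$$
Here $a_z$ counts the observations that round to $z$. The number $b_z$ is the volume of a mesh cube in $R^d$ times the number of $x_i$ that round to the covariate part of $z$.

The estimator has three steps. Each minimization is carried out to within $1/|\mathcal Z|$.

1. For each cell $\Delta$, find a polynomial $q_\Delta$ that minimizes $\Lambda_\Delta$ among the polynomials of degree at most $\nu$ with values in $[\varepsilon,2H^d]$ on $\Delta$.
2. Start from $g_0\equiv\varepsilon$. Obtain $g_{T+1}$ by overwriting $g_T$ with $q_\Delta$ on one cell $\Delta$, chosen to minimize $\Lambda(g_{T+1})$. Repeat this $\lceil2|\mathcal Z|\log n\rceil$ times.
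3. Let $\hat T$ minimize $\Lambda(g_T)+T(\log n)^{N+4}$, and put $\hat p=p_{g_{\hat T}}$.

The procedure uses $d,d_x,D$ and $A$. It does not use $m$, the specification, or the choice between logit and probit.

**Proposition 4.1.** *The estimator $\hat p$ is feasible and has the following properties.*

(i) *For every sample and every $p\in\mathcal F_m$, there is $T\le m^\kappa(\log n)^C$ such that $\ell(p_{g_T})\le\ell(p)+8$.*

(ii) *For every $F$,*
$$
E\,d_{\rm KL}(F,\hat p)\le\min_{m\le n}\Big\{2\inf_{p\in\mathcal F_m}d_{\rm KL}(F,p)+\frac{m^\kappa(\log n)^C}{n}\Big\}.
$$

By part (i), the iterations come within a constant of the global maximum of the mixture log-likelihood, on any data set. The reason is that the cells in Proposition 3.1 are disjoint. If there are $J$ of them, overwriting one of them removes at least a fraction $1/J$ of the remaining gap. The price is that about $m^\kappa$ pieces are used to match $m$ components.

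## 5. Limits of feasible estimation

A $\kappa$-uniform random hypergraph on $V$ vertices contains each $\kappa$-subset as a hyperedge independently with probability $1/2$. Planting a clique of size $K$ means choosing $K$ vertices uniformly at random and adding all hyperedges among them.

**Assumption 5.1** (hypergraphic planted clique conjecture of order $\kappa$). For no $b\in(0,1/2)$ is there a randomized polynomial-time test for a planted clique of size $\lfloor V^b\rfloor$ whose two error probabilities tend to zero as $V\to\infty$.

For $\kappa=2$ this is the ordinary planted clique conjecture. For higher orders, see Zhang and Xia (2018) and Luo and Zhang (2020), who state a stronger version. The assumption is different from the worst-case hyperclique hypothesis refuted by Fischer (2026), which concerns the exponent of polynomial running times.

The lower bound uses one fixed, known covariate distribution $F_X$. In the polynomial specification, $F_X$ is uniform on $X$. In the linear specification, it is the law of $(u_1,u_1^2,\dots,u_r,u_r^2)$, where $r=\lfloor d_x/2\rfloor$ and $u$ is uniform on $[0,1]^r$. A zero coordinate is appended if $d_x$ is odd.

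**Proposition 5.1.** *Let $\kappa\ge2$ and $A\ge10$, and suppose that Assumption 5.1 holds. Fix $\gamma\in(0,1)$ and put $m=\lfloor n^\gamma\rfloor$. For every feasible estimator $\check p$ and every $\delta>0$,*
$$
\sup_F E\,d_H^2(F,\check p)\ \ge\ n^{-\delta}\min\Big\{\frac{m^\kappa}{n},\ \Big(\frac mn\Big)^{\kappa/(2\kappa-1)}\Big\}\tag{5.1}
$$
*for infinitely many $n$. The supremum is over distributions with marginal $F_X$ and conditional density in $\mathcal F_m$. The result holds for logit and for probit separately. Under the ordinary planted clique conjecture alone, (5.1) holds with $\kappa$ replaced by 2.*

The first term in the minimum is the smaller one when $m\le n^{1/(2\kappa)}$. In that range, Propositions 4.1 and 5.1 give the same polynomial order $m^\kappa/n$. Hence no feasible estimator satisfies (1.2) with a smaller exponent. For every $\gamma\in(0,1)$, the minimum in (5.1) exceeds the benchmark $m/n$ by a power of $n$.

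The proof turns a hypergraph into a sample from a mixture like the one in Example 3.1. The chosen intervals and points are the vertices of the clique, and the bumps are its hyperedges. An estimator that beats (5.1) locates most of the bumps and so reveals the clique.

### 5.1. Convergence rates

For $a>0$, let $\mathcal A(a)$ be the set of all $F$ such that $\inf_{p\in\mathcal F_m}d_{\rm KL}(F,p)\le m^{-a}$ for every $m\le n$. Like $\mathcal F_m$, this class depends on $n$ through the coefficient bounds.

**Corollary 5.1.** *Part (i). Uniformly over $\mathcal A(a)$,*
$$
E\,d_{\rm KL}(F,\tilde p)\le n^{-a/(a+1)}(\log n)^C,\qquad E\,d_{\rm KL}(F,\hat p)\le n^{-a/(a+\kappa)}(\log n)^C.
$$
*Part (ii). Under the conditions of Proposition 5.1, every feasible estimator $\check p$ satisfies, for each $\delta>0$ and infinitely many $n$,*
$$
\sup_{F\in\mathcal A(a)}E\,d_H^2(F,\check p)\ge n^{-\delta}\,n^{-a/[a+1+(\kappa-1)\min\{1,a/\kappa\}]}.
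$$

Thus, for $a\ge\kappa$, the optimal exponent among feasible estimators is $a/(a+\kappa)$. For every $a>0$, it is strictly below $a/(a+1)$. The corollary concerns all distributions that mixtures approximate well. Smaller classes, such as Hölder balls, need not have this gap.

## 6. Comparison with Montuelle and Le Pennec (2014) and related work

The closest statistical result is the oracle inequality of Montuelle and Le Pennec (2014) for logit mixtures of polynomial regressions. They allow general covariance matrices and obtain a remainder of order $m\log n/n$, with a bounded variant of the KL distance as the loss. Their theorem concerns an approximate global maximizer of the likelihood, while their implementation uses a local EM search. Proposition 5.1 indicates that this difference is essential: once $\kappa\ge2$, no polynomial-time implementation attains that remainder over the classes considered here.

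Jiang and Tanner (1999) give earlier likelihood rates for exponential family targets. He et al. (2026) and Ghosh, Nguyen and Rinaldo (2026) give recent oracle inequalities for regression with mixtures of experts. Computational barriers for mixtures of regressions are known in high dimensions [Fan et al. (2018)]. The barrier found here is already present with one covariate and quadratic indices.

Several ideas in the proofs come from elsewhere.

- Estimating mixtures through piecewise polynomials is due, in one dimension, to Chan et al. (2014); see also Acharya et al. (2017). Diakonikolas, Li and Schmidt (2018) and Chatterjee and Goswami (2022) treat rectangular pieces in higher dimensions.
- Step 2 of the estimator builds a decision list [Rivest (1987)] by the overwriting rule of Tosh and Hsu (2022) and Globus-Harris, Kearns and Roth (2022). Lemma A.1 follows the approach of Barron and Cover (1991).
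- Lemma A.2 is a covering argument for slowly varying norms in the manner of Hörmander (1983, Section 1.4). The balls resemble the Macbeath regions used by Arya, da Fonseca and Mount (2017). Huang and Chen (2026) use the upper bound theorem for a different softmax problem, the fast evaluation of attention.
- Planted clique reductions in statistics go back to Berthet and Rigollet (2013). The conversion of bits into point processes is a rejection kernel [Ma and Wu (2015), Hajek, Wu and Xu (2015), Brennan, Bresler and Huleihel (2018)]. Chan (2010) encodes cliques by complements of boxes in a worst-case setting.

The new elements are the count in Proposition 3.1, the resulting oracle inequality in polynomial time, and the embedding which shows that this count is the computational cost.

## 7. Discussion

This paper shows that the number of parameters does not determine how well a smooth mixture can be estimated in polynomial time. The relevant quantity is the number of pieces that its components can form.

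First, the results quantify the tradeoff described by Norets (2010). Moving from linear to quadratic indices changes the number of parameters by a constant factor, but it raises the exponent from $\lfloor d_x/2\rfloor+1$ to $d_x+1$. With one covariate, the linear specification has no computational cost beyond logarithms, while quadratic indices square the effective number of components.

Second, once the indices are quadratic, more flexibility does not change the exponent. The lower bound uses only constant means and variances. The upper bound allows polynomial means and heteroscedastic components of any fixed degree. In this sense, complex components are cheaper than additional ones, which agrees with the recommendation of Villani, Kohn and Giordani (2009).

Some questions remain open. For linear indices with linear means, the results only place the exponent between $\lfloor d_x/2\rfloor+1$ and $d_x+1$. The optimal feasible risk is not determined for $m>n^{1/(2\kappa)}$. The lower bound for the linear specification uses covariates on a curved surface, and it may fail for uniform covariates. Finally, the running time of $\hat p$ is a polynomial of very high degree, so the estimator shows what is attainable and is not meant for applications.

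## Appendix

**Proof of Proposition 2.1.** By the Lipschitz property in the coefficients, the set $\{p_g:g=p+2\varepsilon,\ p\in\mathcal F_m\}$ has a $1/n$-net $\mathcal Q_m$ for the distance $\sup|\log(p/p')|$ with at most $e^{Cm\log n}$ elements. Let $\tilde p$ minimize $\ell(p')+m(\log n)^4$ over $m\le n$ and $p'\in\mathcal Q_m$.

By (2.1), for each $p\in\mathcal F_m$ there is $p^*\in\mathcal Q_m$ with $d_{\rm KL}(F,p^*)\le d_{\rm KL}(F,p)+6/n$. Apply Lemma A.1 with $\lambda=(\log n)^4$ and $R=m\lambda$. ∎

**Proof of Proposition 3.1.** Write points of $R^N$ as $z=(\xi,y)$, where $\xi$ holds the monomials. The functions $v_k$, $\mu_k$, $\log\sigma_k$ and the residuals $e_k=y-\mu_k$ are affine in $z$. A dot denotes the linear part of an affine map.

Choose $L=C\log n$ so that $e^L\ge4nH^{d+4}/\varepsilon$ and $L$ exceeds the sum of the absolute coefficients of every $\log\sigma_k$. For $z\in\mathcal Z$, define
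$$
s_k=\max_lv_l-v_k,\qquad W(s)=\exp\min\{(s-2L)_+,L\},\qquad \rho_k=\sigma_kW(s_k)+|e_k|,
$$
and, for $u=(u_\xi,u_y)\in R^N$,
$$
\|u\|_z=\max\Big\{L|u_\xi|_\infty,\ \ L\max_{k,l}\frac{|\dot v_k(u)-\dot v_l(u)|}{1+s_k(z)+s_l(z)},\ \ \max_k\frac{|\dot e_k(u)|}{\rho_k(z)}\Big\}.
$$
This is a norm. Below, primes denote values at $z'$ and unprimed quantities are evaluated at $z$.

*Step 1. The norms vary slowly.* Let $z,z'\in\mathcal Z$ and $\eta=\|z'-z\|_z\le1/20$. Then $|\log\sigma_k'-\log\sigma_k|\le\eta$ and $|e_k'-e_k|\le\eta\rho_k$. For every $l$,
$$
v_l'-v_k'\le s_k-s_l+(\eta/L)(1+s_k+s_l)\le s_k+(\eta/L)(1+s_k).
$$
Taking $l$ with $s_l=0$ gives the corresponding lower bound on $s_k'$, so
$$
|s_k'-s_k|\le(\eta/L)(1+s_k).\tag{A.1}
$$
If $1+s_k\le5L$, then $\log W(s_k)$ changes by at most $5\eta$. Otherwise $s_k$ and $s_k'$ both exceed $3L$, and it does not change. Hence $|\rho_k'-\rho_k|\le(e^{6\eta}-1+\eta)\rho_k\le\rho_k/2$. Together with (A.1), this gives
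$$
\tfrac12\|\cdot\|_z\le\|\cdot\|_{z'}\le2\|\cdot\|_z.\tag{A.2}
$$

*Step 2. Polynomial approximation on a ball.* Fix $z\in\mathcal Z$ and put $\eta=1/(100L)$. Consider $z'=z+u\in\mathcal Z$ with $\|u\|_z\le\eta$. Let
$$
I=\{k:s_k\le2L\},\qquad I_0=\{k\in I:|e_k|\le L\sigma_k\}.
$$
Let $\alpha_k^I$ be the mixing probabilities when only the components in $I$ are present. Define $p^\circ=\sum_{k\in I_0}\alpha_k^I\phi_k$, where $\phi_k$ is the $k$th normal density.

For $k\notin I$, (A.1) gives $s_k'\ge L$. Deleting all these components therefore changes $p(z')$ by at most $nH^de^{-L}$. For $k\in I\setminus I_0$ we have $\rho_k\le2|e_k|$. It follows that $|e_k'|/\sigma_k'\ge L/2$ and $\phi_k(z')\le H^de^{-L}$. Thus
$$
|p(z')-p^\circ(z')|\le2nH^de^{-L}\le\varepsilon/2.
$$

Now consider $p^\circ(z+tu)$ for complex $t$ with $|t|\le2$. Subtract from all indices the one that is largest at $z$. Each index with $k\in I$ then moves by at most $2\eta(1+2L)/L\le1/(4L)$. By Lemma A.3, $\alpha_k^I(z+tu)$ is holomorphic and bounded by 5.

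For $k\in I_0$, we have $\sigma_k(z+tu)=\sigma_ke^\theta$ with $|\theta|\le2\eta$. The standardized residual at $z+tu$ differs from the real vector $e_k/\sigma_k$ by at most
$$
|e^{-\theta}-1|L+|e^{-\theta}|\,2\eta(1+L)\le12\eta L<1.
$$
Its imaginary part has length below one, so $|\phi_k(z+tu)|\le2H^d$.

Consequently $|p^\circ(z+tu)|\le10nH^d$ for $|t|\le2$. By Cauchy's estimates, the Taylor polynomial of $p^\circ$ at $z$ of degree $\nu$ has error at most $10nH^d2^{-\nu}\le\varepsilon/2$ at $z'$. One polynomial therefore approximates $p$ within $\varepsilon$ on the whole ball.

*Step 3. Counting.* By (A.2), Step 2 and Lemma A.2, it suffices to split $\mathcal Z$ into $m^\kappa(\log n)^C$ classes such that $\|z'-z\|_z\le\eta/N$ within each class.

For each $z$, let $j$ minimize $\rho_j(z)$. A component with $s_l=0$ has $\rho_l\le H^3$, whereas $s_k\ge3L$ implies $\rho_k\ge e^L/H>H^3$. Hence
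$$
s_j<3L,\qquad H^{-1}\le\rho_j\le H^3.
$$
Put $\delta=L^{-4}$. Let $\mathcal T$ consist of $0$ and the numbers $\pm H^{-1}\delta(1+\delta)^i$, $i\ge0$, continued until their modulus first exceeds $2H$. Then $|\mathcal T|\le CL^5$. If $a,a'\in[-2H,2H]$ compare in the same way with every element of $\mathcal T$, then
$$
|a-a'|\le\delta(H^{-1}+|a|).\tag{A.3}
$$
The class of $z$ is determined by four items:

- the component $j$;
- the vector $\xi$ rounded to mesh $\delta$;
- the integer $i$ with $2^{i-1}<\rho_j\le2^i$, together with $2^{-i}e_j$ rounded to mesh $\delta$;
- the *type* of $x$, defined next.

The second and third items take at most $L^C$ values. For each $j$, I define at most $m^{\kappa-1}L^C$ types. They have the property that, if $z$ and $z'=z+u$ have the same $j$ and the same type, then for all $k$,
$$
|\dot v_k(u)-\dot v_j(u)|\le C\delta(L+s_k),\qquad
|\dot\mu_k(u)-\dot\mu_j(u)|\le C\delta\big(H^{-1}+|\mu_k-\mu_j|\big).\tag{A.4}
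$$

In the polynomial specification, the type records how each $v_k-v_j$ and each coordinate of each $\mu_k-\mu_j$ compares with each element of $\mathcal T$. This is a sign pattern of $S\le CmL^5$ polynomials of degree at most $D$ in $d_x$ variables. There are $O(S^{d_x})$ such patterns [Matoušek (2002), Theorem 6.2.1]. Inequalities (A.4) follow from (A.3) and $|v_k-v_j|\le s_k+3L$.

In the linear specification, the second inequality in (A.4) is trivial. The point $x$ belongs to the polytope
$$
\{x\in X:\ t_k(x)\ge0\text{ for all }k\},\qquad t_k=3L+v_j-v_k,
$$
which has at most $m+2d_x$ facets. Such a polytope is a union of $O(m^{\lfloor d_x/2\rfloor})$ simplices. For simple polytopes, this follows from the upper bound theorem and the bottom-vertex triangulation [Matoušek (2002), Sections 5.5 and 6.5]. The general case follows by perturbing the facets and taking limits, with degenerate simplices allowed.

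The type records a simplex that contains $x$, and how the barycentric coordinates $\lambda_i$ of $x$ compare with the elements of $\mathcal T$. At the vertices $w_i$ of the simplex, $0\le t_k(w_i)\le3H$. By (A.3),
$$
|t_k(x')-t_k(x)|\le\delta\sum_i(H^{-1}+\lambda_i)\,t_k(w_i)\le\delta\{3(d_x+1)+t_k(x)\}.
$$
Since $t_k(x)\le3L+s_k$, this proves (A.4).

Finally, let $z$ and $z'$ be in the same class. The first term of $\|u\|_z$ is at most $L\delta$. By (A.4), the second is at most $CL^2\delta$. For the third, write $\dot e_k=\dot e_j+\dot\mu_j-\dot\mu_k$. We have $|\dot e_j(u)|\le C\delta\rho_j\le C\delta\rho_k$. Also $H^{-1}\le\rho_k$ and $|\mu_k-\mu_j|\le|e_k|+|e_j|\le2\rho_k$. So the third term is at most $C\delta$. Altogether, $\|u\|_z\le CL^{-2}\le\eta/N$ for large $n$. ∎

**Proof of Proposition 4.1.** In fixed dimension, the subsets of $\mathcal Z$ cut out by a halfspace are polynomial in number. They can be listed by linear programming, adding the points one at a time. So all cells can be listed in polynomial time.

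Each problem in step 1 is a convex program over a rational polytope, described by at most $2|\mathcal Z|$ inequalities on the values of the polynomial. Its objective has a Lipschitz constant of order $n^C$. The ellipsoid method solves it to the required accuracy in polynomial time [Grötschel, Lovász and Schrijver (1988)]. Steps 2 and 3 operate on tables of size $|\mathcal Z|$. The output is a histogram with an explicit normal tail, so $\hat p$ is feasible.

Fix $p\in\mathcal F_m$. Let $\Delta_1,\dots,\Delta_J$ be the nonempty cells from Proposition 3.1, so that $J\le|\mathcal Z|$. Let $g^*$ equal the approximating polynomial plus $2\varepsilon$ on each cell. Then $p+\varepsilon\le g^*\le p+3\varepsilon$, and (2.1) gives
$$
\Lambda(g^*)\le\min\{\ell(p),\ell(p_{g^*})\}+5.\tag{A.5}
$$
Overwriting $g_T$ on $\Delta_a$ lowers $\Lambda$ by at least $\Lambda_{\Delta_a}(g_T)-\Lambda_{\Delta_a}(g^*)-1/|\mathcal Z|$. Averaging over $a$, and allowing for the error in step 2, gives
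$$
\Lambda(g_{T+1})\le\Lambda(g_T)-\frac{\Lambda(g_T)-\Lambda(g^*)-2}{J}.
$$
Since $g_0\le g^*$, we have $\Lambda(g_0)-\Lambda(g^*)\le nB\le n^2$. For $T^*=\lceil2J\log n\rceil$, it follows that
$$
\ell(p_{g_{T^*}})\le\Lambda(g_{T^*})\le\Lambda(g^*)+3.\tag{A.6}
$$
Together with (A.5), this proves part (i).

Let $\mathcal Q_T$ contain all $p_g$ for which $g$ results from $g_0$ by $T$ overwritings with polynomials admissible in step 1. On each cell, these polynomials lie in a sup norm ball of radius $2H^d$ in a space of dimension at most $(\nu+1)^N$. They have an $\varepsilon/(2n)$-net with at most $\exp\{C(\log n)^{N+1}\}$ elements. Changing $g$ by at most $\varepsilon/(2n)$ changes $\log p_g$ by at most $1/n$. Since there are at most $n^C$ cells, Lemma A.1 applies with $\Gamma=C(\log n)^{N+1}$ and $\lambda=(\log n)^{N+4}$.

We have $p_{g^*}\in\mathcal Q_J$. By (A.5), (A.6) and the definition of $\hat T$,
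$$
\ell(\hat p)+\lambda\hat T\le\ell(p_{g^*})+9+\lambda T^*.
$$
Lemma A.1 and (2.1) now give part (ii). ∎

**Proof of Proposition 5.1.** Put $r=\kappa-1$. Under $F_X$, the covariates are a known function of a uniform vector $u\in[0,1]^r$. In both specifications, any sum of quadratic functions of the separate coordinates $u_t$ is an admissible index. For the last claim of the proposition, apply the argument with $\kappa=2$, ignoring the other coordinates of $u$. Constants in this proof may also depend on $\gamma$ and $b$, which can be taken rational.

*Step 1. Parameters.* Let $\beta=\min\{\gamma,(1-\gamma)/(2\kappa-1)\}$ and $b\in(0,1/2)$. Given the number of vertices $V$, define
$$
M=\lfloor V/\kappa\rfloor,\qquad K=\lfloor V^b\rfloor,\qquad n=\lceil M^{1/(2\beta)}\rceil,\qquad G=\lfloor n^{\gamma-\beta}\rfloor .
$$
Then $M\le\sqrt n$, $GM^\kappa\le n$ and $GK=o(m)$. Also,
$$
\varrho_n:=GK^\kappa/n\asymp n^{\gamma-1+(2b\kappa-1)\beta}.\tag{A.7}
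$$
At $b=1/2$, the right-hand side has the order of the minimum in (5.1). Since $b$ can be arbitrarily close to $1/2$, it suffices to rule out a feasible estimator $\check p$ whose risk is at most $n^{-4\delta}\varrho_n$, for some $\delta>0$ and all large $n$, on the distributions constructed below. Decreasing $\delta$, assume $n^{-3\delta}K^\kappa\ge1$.

Split the vertices into $\kappa$ fixed parts of size $M$, discarding any remainder. The hyperedges with one vertex in each part form a binary array indexed by $(i,j)\in[M]^r\times[M]$. Under the null hypothesis, its entries are independent fair coins. Under the alternative, the entries on a product set $S_1\times\dots\times S_\kappa$ are ones, and the others are independent fair coins. Here $|S_t|\le K$ always, and $|S_t|\ge K/(2\kappa)$ for all $t$ with probability tending to one.

Generate $G-1$ more arrays from the alternative, and insert the given array among them at a uniformly random position $g_0$. Let $S_t^g$ denote the planted sets of array $g$. Steps 2–4 analyze the alternative.

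*Step 2. A target distribution.* Let $Q_1,\dots,Q_M$ be disjoint cubes in $[0,1]^d$ with side $h=1/\lceil M^{1/d}\rceil$ and centers $c_j$. Let $\phi_0$ be the standard normal density, and put
$$
\sigma=\frac h{\log n},\qquad w=\frac{e^{-d/2}\sigma^d}{(\log n)^3},\qquad b_j=w\,\phi(\cdot,c_j,\sigma).
$$
Then $w\asymp M^{-1}(\log n)^{-d-3}$, and $b_j\le(\log n)^{-3}\phi_0$ on $Q_j$. The mass of $b_j$ outside $Q_j$ is *negligible*, meaning smaller than every negative power of $n$.

Block $g\le G$ is the set where $u_1\in[(g-1)/G,g/G)$. Its local coordinates are $\tilde u_1=Gu_1-g+1$ and $\tilde u_t=u_t$ for $t\ge2$. Let $l$ be the largest power of $1/2$ not exceeding $(GM/n)^{1/r}$, so that $Ml\le1$. Put $I_k=[(k-1)l,kl)$.

For $i\in[M]^r$, *row* $(g,i)$ is the part of block $g$ where $\tilde u_t\in I_{i_t}$ for all $t$. Its volume lies between $2^{-r}M/n$ and $M/n$. The row is *planted* if $i\in S_1^g\times\dots\times S_r^g$. Let $F^\circ$ have marginal $F_X$ and conditional density
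$$
f^\circ(y|u)=\frac{\phi_0(y)+\sum_{j\in S^g_\kappa}b_j(y)}{1+|S_\kappa^g|w}
$$
on the planted rows of block $g$, and $f^\circ=\phi_0$ elsewhere.

*Step 3. The target is nearly a mixture.* For each block $g$, introduce the following components, each with a local index.

- One component $\phi_0$ has local index $0$.
- For each $j\in S_\kappa^g$, a component $\phi(\cdot,c_j,\sigma)$ has local index $-\chi_g$.
- For each $t\le r$ and each maximal interval of $[0,1]\setminus\bigcup_{k\in S_t^g}I_k$, with endpoints $a<a'$, a *mask* component $\phi_0$ has local index $n^5(\tilde u_t-a)(a'-\tilde u_t)$.

Choose $\chi_g\in[0,\log n]$ so that, when the masks and the other blocks are absent, each narrow component is selected with probability $w/(1+|S_\kappa^g|w)$. Such a value exists by continuity, for logit and for probit. The full index of a component is its local index plus
$$
n^7\{2(g-\tfrac12)Gu_1-(g-\tfrac12)^2\}.
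$$
There are at most $G\kappa(K+1)\le m$ components, and Assumption 2.1 holds with $A=10$. Let $F$ be the resulting distribution.

Call $u$ *regular* if its local coordinates are at distance at least $n^{-2}$ from $0,l,\dots,Ml$ and $1$. Irregular points have probability $O(M/n^2)=O(n^{-3/2})$. Fix a regular $u$ in block $g$, and subtract the added term of block $g$ from all indices.

Local indices never exceed $n^5/4$, so components of other blocks have indices at most $-2n^5+n^5/4\le-n$. On a planted row, all masks of block $g$ have indices at most $-n$. Off the planted rows, some mask has index at least $n$, while all narrow components have nonpositive indices. In either case, the conditional law is within $me^{-n}$ of $f^\circ(\cdot|u)$ in total variation. Therefore
$$
\|F-F^\circ\|_{\rm TV}=O(n^{-3/2}).\tag{A.8}
$$

*Step 4. From the arrays to a sample.* Let $P_j^0$ and $P_j^1$ be the laws of Poisson processes on $Q_j$ with intensities $4M\phi_0$ and $4M(\phi_0+b_j)$. Both have mean count at most 8, so the probability of more than $(\log n)^2$ points is negligible. On configurations with at most that many points,
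$$
\frac{dP_j^1}{dP_j^0}\le\{1+(\log n)^{-3}\}^{(\log n)^2}\le\frac32.
$$
Let $\tilde P_j^1$ be $P_j^1$ conditioned on such configurations. Then $\tilde P_j^1\le2P_j^0$. Hence $2P_j^0-\tilde P_j^1$ is a probability measure, and it can be sampled by rejection from $P_j^0$ with acceptance probability $1/2$.

For each row $(g,i)$, independently construct a point process on $R^d$. In $Q_j$, draw from $\tilde P_j^1$ if entry $(i,j)$ of array $g$ is one, and from $2P_j^0-\tilde P_j^1$ if it is zero. Outside the cubes, draw a Poisson process with intensity $4M\phi_0$.

A fair coin entry produces exactly $P_j^0$. Thus, given the planted sets and up to a negligible total variation error, the processes are independent and Poisson. The intensity in each row is proportional to $f^\circ$ on that row, and its total mass is at least $4M$. Listed in random order, the points of such a process are the initial terms of an i.i.d. sequence from $f^\circ$, stopped at an independent Poisson time.

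Draw $n$ independent uniform points $u$. To a point in a row, assign as its response the next unused element of that row's list. To any other point, or if the list is exhausted, assign an independent draw from $\phi_0$. By Chernoff bounds, except with negligible probability, every list has at least $2M$ elements and no row receives more than $2M$ points.

In view of (A.8), the sample is within $o(1)$ in total variation of $n$ independent draws from $F$, uniformly in the planted sets. The construction does not use those sets. All densities in it are explicit, so the polynomially many digits read by $\check p$ can be generated in polynomial time with negligible error.

*Step 5. The test.* Compute $\check p$ from this sample. Draw one uniform point $u^i$ in each row $(g_0,i)$. Let $\check\pi_{ij}$ be the probability of $Q_j$ under $\check p(\cdot|u^i)$, computed to within $w/8$, and let $\pi_j^0=\int_{Q_j}\phi_0$. *Mark* the entry $(i,j)$ if the computed value exceeds $\pi_j^0+w/2$.

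Let $U_t$ be the set of vertices in part $t$ that belong to at least $\frac12(K/2\kappa)^{\kappa-1}$ marked entries. Declare that a clique is present if $|U_t|\ge K/(4\kappa)$ for all $t$, and at least three quarters of the entries of the given array on $U_1\times\dots\times U_\kappa$ are ones.

Under the null hypothesis, consider sets of sizes $k_t\ge K/(4\kappa)$. There are at most $M^{\sum k_t}$ choices. By Hoeffding's inequality, each passes with probability at most $\exp(-\prod k_t/8)$. Since $\prod k_t\ge cK^{\kappa-1}\sum k_t$ and $K/\log M\to\infty$, a union bound shows that the error probability tends to zero.

Under the alternative, Markov's inequality, Step 4 and (A.8) give $d_H^2(F^\circ,\check p)\le3n^{-3\delta}\varrho_n$ with probability tending to one. The $G$ arrays are now identically distributed, so $g_0$ is independent of the ordered arrays, their planted sets and $\check p$. Let $\pi_{ij}$ be the probability of $Q_j$ under $f^\circ(\cdot|u^i)$. Grouping the responses into cubes cannot increase the Hellinger distance. Averaging over $g_0$ and the points $u^i$ therefore gives
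$$
E_{g_0,u}\sum_{i,j}\big(\sqrt{\check\pi_{ij}}-\sqrt{\pi_{ij}}\big)^2\le\frac{2^rn}{GM}\,d_H^2(F^\circ,\check p).
$$
With probability tending to one, the sum is thus at most $n^{-2\delta}K^\kappa/M$.

We have $\pi_j^0\asymp1/M$ and $K/M\to0$. Hence $\pi_{ij}\ge\pi_j^0+3w/4$ on planted entries and $\pi_{ij}\le\pi_j^0+w/4$ on all others. A misclassified entry has $|\check\pi_{ij}-\pi_{ij}|\ge w/8$. It contributes at least $cMw^2\asymp M^{-1}(\log n)^{-2d-6}$ to the sum. So only $o(K^\kappa)$ entries are misclassified.

Every vertex in the symmetric difference of $U_t$ and $S_t^{g_0}$ belongs to at least $\frac12(K/2\kappa)^{\kappa-1}$ misclassified entries. These symmetric differences therefore have size $o(K)$, and the test declares a clique with probability tending to one. This contradicts Assumption 5.1. ∎

**Proof of Corollary 5.1.** For part (i), take $m=\lceil n^{1/(a+1)}\rceil$ in Proposition 2.1 and $m=\lceil n^{1/(a+\kappa)}\rceil$ in Proposition 4.1.

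For part (ii), consider the mixtures $F$ from the preceding proof. Each narrow component has KL distance at most $C\log n$ from $\phi_0$. The total probability of selecting a narrow component is at most $(GK^rM/n)Kw+O(n^{-3/2})$. By convexity, $d_{\rm KL}(F,\phi_0)\le\varrho_n$ for large $n$.

Choose $\gamma$ to solve $a\gamma=1-\gamma-(\kappa-1)\beta$. This gives
$$
\gamma=\frac1{a+1+(\kappa-1)\min\{1,a/\kappa\}}.
$$
By (A.7), $\varrho_n=o(n^{-a\gamma})$. For $m'<\lfloor n^\gamma\rfloor$, the single component $\phi_0$ approximates $F$ within $(m')^{-a}$. For larger $m'$, the approximation error is zero. So $F\in\mathcal A(a)$, and this remains true for smaller $\gamma$. The preceding proof rules out risk $n^{-4\delta}\varrho_n$, and $\varrho_n$ approaches the order $n^{-a\gamma}$ as $b\to1/2$. ∎

**Lemma A.1.** *Let $\mathcal Q_0,\mathcal Q_1,\dots$ be sets of conditional densities such that $\sup|\log(p/p')|\le B$ for any two members of their union, where $B\ge1$. Suppose $\mathcal Q_T$ has a $1/n$-net for this distance with at most $e^{\Gamma T}$ elements, and let $\lambda\ge96B^2(\Gamma+1)$. Fix $p^*$ in the union and $R\ge0$. If $\hat p\in\mathcal Q_{\hat T}$ always satisfies $\ell(\hat p)+\lambda\hat T\le\ell(p^*)+R$, then*
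$$
E\,d_{\rm KL}(F,\hat p)\le2d_{\rm KL}(F,p^*)+2(R+100B^2)/n.
$$

*Proof.* Write $d(p)=d_{\rm KL}(F,p)$ and assume $d(p^*)<\infty$. For $f\ge0$ and $0<a\le b\le e^Ba$,
$$
f\log^2(b/a)\le32B^2\{(\sqrt f-\sqrt a)^2+(\sqrt f-\sqrt b)^2\}.
$$
Indeed, if $f\ge4a$, then $f\le4(\sqrt f-\sqrt a)^2$. If $f<4a$, the left-hand side is at most $16(\sqrt b-\sqrt a)^2$.

Thus $U=\log(p^*/p)$ satisfies $|U|\le B$, $EU=d(p)-d(p^*)$ and $EU^2\le32B^2\{d(p)+d(p^*)\}$. Put $t=1/(96B^2)$ and $\Psi(p)=\frac23d(p)-\frac43d(p^*)$. Then
$$
Ee^{-tU}\le1-tEU+t^2EU^2\le e^{-t\Psi(p)}.
$$
Summing over the nets gives
$$
E\sum_T\sum_p\exp\big\{tn\Psi(p)-t[\ell(p)-\ell(p^*)]-(\Gamma+1)T\big\}\le\sum_Te^{-T}\le2.
$$
Keep only the term with $T=\hat T$ and with $p=p'$, a net point within $1/n$ of $\hat p$. Its exponent is at least $t\{n\Psi(p')-R-1\}$. Jensen's inequality gives $nE\Psi(p')\le R+1+96B^2\log2$. Finally, $d(\hat p)\le d(p')+1/n$. ∎

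**Lemma A.2.** *Let $\mathcal Z\subset R^N$ be finite, with norms $\|\cdot\|_z$ that satisfy (A.2) whenever $\|z'-z\|_z\le1/20$. Let $\eta\le1/20$. Suppose $\mathcal Z$ splits into $J$ classes within which $\|z'-z\|_z\le\eta/N$. Then $\mathcal Z$ has a partition into at most $J$ cells, each contained in a ball $\{z':\|z'-z\|_z\le\eta\}$ with $z\in\mathcal Z$.*

*Proof.* Choose centers $z_1,z_2,\dots$ in $\mathcal Z$ successively, each outside the balls of radius $\eta/N$ around the earlier ones, until these balls cover $\mathcal Z$. No two centers share a class, so there are at most $J$.

Every norm on $R^N$ has an Auerbach basis, that is, a basis of unit vectors whose coordinate functionals have norm one. Hence there is a parallelotope $\Pi_a$ that contains the ball of radius $\eta/N$ around $z_a$ and is contained in the ball of radius $\eta$. The sets $(\Pi_a\cap\mathcal Z)\setminus\bigcup_{b<a}\Pi_b$ partition $\mathcal Z$.

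Call $b$ a neighbor of $a$ if $\Pi_a\cap\Pi_b$ contains a point of $\mathcal Z$. Applying (A.2) at that point shows that the norms at $z_a$ and $z_b$ agree within a factor of 4. In the norm at $z_a$, the neighboring centers therefore lie within $5\eta$ of $z_a$ and are more than $\eta/(4N)$ apart. By comparing volumes, there are at most $(1+40N)^N$ of them, including $z_a$. Only neighbors affect the $a$th set, and each is described by $2N$ halfspaces. ∎

**Lemma A.3.** *Let $L\ge\max\{2,\log n\}$, and consider logit or probit probabilities $\alpha_k(v)$ for at most $n$ alternatives. They extend holomorphically to the complex vectors $v+\zeta$ with $v$ real and $|\zeta|_\infty\le1/(4L)$, and there $|\alpha_k|\le5$.*

*Proof.* For logit, $\alpha_k(v+\zeta)=\alpha_k(v)e^{\zeta_k}/\sum_l\alpha_l(v)e^{\zeta_l}$. The denominator is within $1/2$ of one, and the numerator has modulus at most 2.

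For probit, let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Then
$$
\alpha_k(v)=\int\varphi(t-v_k)\prod_{l\ne k}\Phi(t-v_l)\,dt,
$$
which is entire in $v$. For real $a$ and $b$ with $|b|\le1/(4L)$,
$$
|\varphi(a+ib)|=e^{b^2/2}\varphi(a),\qquad |\Phi(a+ib)|\le\Phi(a)+\varphi(a)/(2L).
$$
If $a\le L$, the last expression is at most one, because $1-\Phi(a)\ge\varphi(a)/(1+a_+)$. If $a>L$, it is at most $1+e^{-L^2/2}\le1+1/n$. The product in the integral therefore has modulus at most $e$, and $|\alpha_k|\le5$. ∎
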